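\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\title[Limit law of eigenvector angles]{The limit law of the angles between eigenvectors\\ of non normal random matrices}
\author{Claude}
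\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n\times n$ complex random matrix with density $\propto\me^{-n\Tr V(M^*M)}$, where $s\mapsto V(s^2)$ is strongly convex. Benaych-Georges and Zeitouni bounded the tail of a rescaled angle $Y$ between the eigenvectors whose eigenvalues are closest to two points $z,z'$, and conjectured that $Y/\E Y$ is asymptotically exponential. We prove this conjecture, uniformly in $z,z'\in\C$, and find the asymptotics of $\E Y$. Away from the inner edge of the spectrum, convexity is not needed: for general bi-unitarily invariant matrices, the off-diagonal entries of a finite corner of the Schur form are asymptotically independent Gaussian variables, with explicit variances.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
Given $V:\R^+\to\R$, put $g(s):=V(s^2)$ and assume that
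\begin{equation}\label{convex}
g(s)-\tfrac\alpha2s^2\ \text{ is convex on $\R$, for some }\alpha>0.
\end{equation}
We consider an $n\times n$ complex random matrix $X$ whose law is proportional to
\begin{equation}\label{law}
\me^{-n\Tr V(M^*M)}\,\ud M .
\end{equation}
Let $z,z'\in\C$ be two points, which may depend on $n$. Let $\lam$ be the eigenvalue closest to $z$, and $\lam'$ the closest to $z'$ among the others. For corresponding unit eigenvectors $\bv,\bv'$, set
\[
Y:=\frac{n|\lam'-\lam|^2}{|\lan\bv,\bv'\ran|^{-2}-1}.
\]
Benaych-Georges and Zeitouni \cite{BZ} proved that $\p(Y\ge\delta)\le2\me^{-\alpha\delta/2}$, and conjectured that $Y/\E Y$ converges in law to an exponential variable. We prove this and compute $\E Y$, for which we need some notation.

Call a probability measure $\mu$ on $\R^+$ \emph{non degenerate} if it has compact support, has no atom at $0$, and is not a Dirac mass. For $p\in(0,1]$, define $\tau\ge0$ and $\gamma(p)=\gamma^\mu(p)$ by
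\begin{equation}\label{gamma}
\int\frac{\mu(\ud a)}{1+\tau a}=p,\qquad \gamma(p):=\frac1p\int\frac{a\,\mu(\ud a)}{1+\tau a}\qquad\Big(=\frac{1-p}{\tau p}\text{ if }p<1\Big).
\end{equation}
Both $p$ and $\gamma$ have a negative derivative in $\tau$ (for $\gamma$, it is minus a covariance). Thus $\gamma$ is $C^1$ on $(0,1]$ with $\gamma'>0$, and it increases from $\gamma(0):=x_-:=(\int a^{-1}\ud\mu)^{-1}$ to $x_+:=\int a\,\ud\mu$. Let $F$ be the inverse of $\gamma$, extended by $0$ on $[0,x_-]$. When $\mu$ is the limit spectral measure of $X^*X$, the number $F(x)$ is the limit proportion of eigenvalues with $|\lam|^2\le x$, as in the single ring theorem \cite{HL,GKZ}. For $x,x'\in[0,x_+]$ with $\max(x,x')>x_-$, put
\begin{equation}\label{sigma}
\sigma^2(x,x'):=\frac{x-x'}{F(x)-F(x')},\qquad \sigma^2(x,x):=\frac1{F'(x)}.
\end{equation}
Under \eqref{convex}, the empirical spectral measure of $X^*X$ has a non degenerate limit $\mu$, and $x_-=0$ (see Section \ref{sec:convex}). We write $\tr$ for the normalized trace.

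\begin{Th}\label{main}
Assume \eqref{convex} and \eqref{law}.
\begin{itemize}
\item[(i)] For arbitrary sequences $z=z_n$ and $z'=z_n'$, the law of $Y/\E Y$ converges to the exponential law of mean one.
\item[(ii)] For fixed $(z,z')\ne(0,0)$, we have $\E Y\to\sigma^2(|z|^2\wedge x_+,|z'|^2\wedge x_+)$. For $z=z'=0$, we have $\E Y\sim1/\E\tr V'(X^*X)$.
\item[(iii)] For all $n$ and $\delta>0$, we have $\p(Y\ge\delta)\le\me^{-\alpha\delta/2}$.
\end{itemize}
\end{Th}

\begin{rmk}
No smoothness of $V$ is assumed. If $g$ has a corner at $0$, then $\E Y\to0$ for $z=z'=0$ (Lemma \ref{origin}), and (i) still holds. The bound (iii) is an equality for the Ginibre ensemble.
\end{rmk}

Our second result drops convexity and concerns several eigenvectors. We call $X$ \emph{bi-invariant} if $UXU'$ has the law of $X$ for all unitary $U,U'$. An invertible bi-invariant matrix has almost surely a simple spectrum, because the discriminant of $UX$ is a non zero real analytic function of $U$. Given distinct eigenvalues $\lam_1,\dots,\lam_k$, choose unit eigenvectors $\bv_1,\dots,\bv_k$ with independent uniform phases, and orthonormalize them in this order. In the resulting basis of their span, $X$ acts by an upper triangular matrix $[t_{ij}]$, the \emph{Schur block} of $\lam_1,\dots,\lam_k$. For the pair $\lam,\lam'$ above, $Y=n|t_{12}|^2$.

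\begin{Th}\label{general}
Let $X$ be bi-invariant and almost surely invertible. Assume that $\|X\|$ is tight and that the empirical spectral measure of $X^*X$ converges in probability to a non degenerate $\mu$. Fix $k\ge2$. Let $\lam_1,\dots,\lam_k$ be distinct eigenvalues, chosen as measurable functions of the spectrum, such that $|\lam_i|^2\to x_i\in[0,x_+]$ in probability, with $x_i\le x_-$ for at most one $i$. Then the conditional law of $(\sqrt n\,t_{ij})_{i<j\le k}$ given the spectrum converges weakly, in probability, to the law of
\[
\big(\sigma(x_i,x_j)Z_{ij}\big)_{i<j\le k},
\]
where the $Z_{ij}$ are independent standard complex Gaussian variables.

This applies if $\lam_i$ is the eigenvalue closest to $z_i$ among those not yet chosen, and $|z_i|^2\wedge x_+\to x_i\ge x_-$ with equality for at most one $i$.
\end{Th}

The singular values may be deterministic, the support of $\mu$ may have gaps, and the $\lam_i$ need not be separated. When they are separated, we get the following extension of the multivariate theorem that \cite{BZ} proves for Ginibre matrices.

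\begin{cor}\label{inner}
In Theorem \ref{general}, assume also that $\sqrt n|\lam_i-\lam_j|\to\infty$ in probability for $i\ne j$. Then $(\sqrt n(\lam_j-\lam_i)\lan\bv_i,\bv_j\ran)_{i<j}$ converges in law to $(\sigma(x_i,x_j)Z_{ij})_{i<j}$.
\end{cor}

\begin{rmk}
Some restriction at the inner edge is necessary in Theorem \ref{general}. Let the singular values be deterministic, with the two smallest equal to $\eps$. As $\eps\to0$ with $n$ fixed, $\eps X^{-1}$ tends to a matrix of rank two, which acts on its range as a $2\times2$ corner of a Haar unitary. So if $\eps=\eps_n\to0$ fast enough and $z=z'=0$, then $Y/(n\eps_n)^2$ converges in law to $|Z_{12}|^2/|\det G|^2$, with $G$ an independent $2\times2$ standard Gaussian matrix. This limit has infinite mean, so it is not exponential.
\end{rmk}

\subsection{Background}
Eigenvector correlations for Ginibre matrices go back to Chalker and Mehlig \cite{CM}, and distributional results were obtained in \cite{BD,Fyo}. Dubach \cite{Dub} treated the spherical and truncated unitary ensembles, where the density of the Schur form can be integrated one column at a time. For matrices with independent entries, see \cite{CEX,Osm}. For general bi-invariant ensembles, mean overlaps were computed in \cite{BNST}, by diagrams in \cite{NT}, and by replicas in \cite{Bou}. The difference $F(x)-F(x')$ of \eqref{sigma} already appears in the two-point formula of \cite{NT}. These works do not give the law of an angle, and we know of no earlier proof of the conjecture for a non Gaussian potential satisfying \eqref{convex}.

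As in \cite{BZ}, we start from the Schur decomposition. We compare it with the QR decomposition, using the classical symmetry of the Harish transform and Kostlan's integration over phases \cite{Kos}. That transform underlies the relation between eigenvalues and singular values found by Kieburg and K\"osters \cite{KK}; see \cite{Red} for a related use of QR. The comparison turns $t_{12}$ into a coordinate of an almost uniform random vector, conditioned on $n$ principal minors. The main difficulty is this conditioning. We handle it with the Gelfand--Tsetlin torus action \cite{GS} on a block of size $n^{1/10}$, which preserves all the minors and writes $t_{12}$ as a sum with independent phases. Near the origin we rescale, using log-concavity, and at microscopic distance from the origin we integrate by parts.

\subsection{A question}
We do not know whether Theorem \ref{main}(i) holds for every bi-invariant log-concave law. The main obstacle is Lemma \ref{origin}, which uses the form \eqref{law} of the density.

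\section{Proofs}

We write $\lan x,y\ran=x^*y$. The constants $c,C>0$ may change from line to line. The three statements of Section \ref{sec:levels} are proved in the appendix, which also lists the published results (T1)--(T6) that we use.

\subsection{Levels}\label{sec:levels}
Let $S$ be a positive definite $n\times n$ matrix. For a unitary $U$ with columns $u_1,\dots,u_n$, let $T=[t_{ij}]$ be the upper triangular matrix with positive diagonal such that $T^*T=U^*SU$. Let $b_i$ be the $i$-th column of $UT^*$. It depends only on $u_1,\dots,u_i$, and
\[
t_{ij}=\lan b_i,u_j\ran,\qquad b_1=Su_1/t_{11},\qquad S=\sum_ib_ib_i^*.
\]
We view the Schur complement $S_N:=\sum_{i>n-N}b_ib_i^*$ as an operator on the span of the last $N$ columns. The bottom $N\times N$ block of $T$ is obtained from $S_N$ as $T$ is from $S$. If $\Pi$ is the orthogonal projection onto $S^{1/2}\operatorname{span}(u_1,\dots,u_{n-N})$, then
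\begin{equation}\label{trace}
\Tr S_N=\Tr S(I-\Pi).
\end{equation}

An \emph{arrangement} is a permutation $\pi$ of $\{1,\dots,n\}$. We call $\pi_j$ the \emph{level} of position $j$, and set $r_{\pi_j}:=t_{jj}$ and $r:=(r_1,\dots,r_n)$. With $\ud U$ the Haar probability measure, define
\[
P_\pi(\ud U):=\prod_{j}t_{jj}^{2(\pi_j-(n+1-j))}\,\ud U .
\]
The \emph{natural} arrangement $(n,n-1,\dots,1)$ gives the Haar measure. It is the one we use when none is specified.

\begin{propo}\label{struct}
\begin{itemize}
\item[(a)] Each $P_\pi$ is a probability measure, and the law of $r$ does not depend on $\pi$. If the levels $N_1,\dots,N_k$ occupy consecutive positions in this order, the joint law of $r$ and of the corresponding diagonal block of $T$ does not otherwise depend on $\pi$. We denote by $K^S_{N_1,\dots,N_k}$ the conditional law, given $r$, of the entries above the diagonal of this block.
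\item[(b)] Let $\pi'$ be $\pi$ with the positions $i,i+1$ exchanged, and let $J$ be the matrix of this transposition. There is a unitary $Q=Q(T)$, acting on these two coordinates, with $\|Q-I\|\le|t_{i,i+1}|/(t_{ii}+t_{i+1,i+1})$, such that $T\mapsto QJTJQ$ sends the law of $T$ under $P_\pi$ to its law under $P_{\pi'}$. This map preserves $r$ and conjugates $t_{i,i+1}$.
\item[(c)] If $N<N'$, then $r_N$ is stochastically smaller than $r_{N'}$.
\end{itemize}
\end{propo}

When $X$ is bi-invariant and invertible, we take $S=X^*X$ and put $K_{N_1,\dots,N_k}:=\E[K^S_{N_1,\dots,N_k}\mid r]$.

\begin{propo}\label{link}
Using auxiliary randomness, the eigenvalues of $X$ can be given distinct levels so that their moduli, listed by level, have the law of $r$, and the following holds.
\begin{itemize}
\item[(a)] Given the spectrum and the levels, the Schur block of the eigenvalues of levels $N_1,\dots,N_k$ has the law $K_{N_1,\dots,N_k}$, once each row is divided by the phase of its diagonal entry.
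\item[(b)] Condition on $r$, and consider $m$ given levels and an arc of length at least $\eps$. The probability that fewer than $k$ of these eigenvalues have their argument in the arc is at most $C_{k,\eps}/m$.
\end{itemize}
\end{propo}

A \emph{tilt of order $k$} is a function $\Theta=\prod_Nr_N^{2\ell(N)}$, where $\ell:\{1,\dots,n\}\to\{0,\dots,k\}$ is non decreasing. To tilt a probability measure is to multiply it by $\Theta$ and normalize.

\begin{lem}\label{tilt}
For a tilt of order $k$ and any $S,\pi$, we have $\int\Theta^2\ud P_\pi\le(\me n)^{k^2}(\int\Theta\,\ud P_\pi)^2$.
\end{lem}

Comparing exponents gives a rule that we use repeatedly. Under $P_\pi$ and given $u_1,\dots,u_j$, the other columns follow a tilt of the measure $P_{\pi'}$ associated with $S_{n-j}$. Here $\pi'$ lists the remaining levels, renumbered from $1$ to $n-j$, and $\ell$ counts the removed levels lying below a given one. In particular, if $\pi$ starts with $n,n-1,\dots,L+1$, there is no tilt and the first $n-L$ columns are Haar distributed. Hence
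\begin{equation}\label{tower}
K_{N_1,\dots,N_k}=\E\big[K^{S_L}_{N_1,\dots,N_k}\mid r\big]\qquad\text{for }N_1,\dots,N_k\le L.
\end{equation}

\subsection{Proof of Theorem \ref{general}}
Until the end of Proposition \ref{key}, $S$ is deterministic, $\|S\|\le C$, and the empirical spectral measure of $S$ converges to a non degenerate $\mu$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for all $D$. We write $\xi\approx\xi'$ if $|\xi-\xi'|\le\eps$ w.o.p.\ for all $\eps>0$, and $\xi\prec\xi'$ if $|\xi|\le n^\eps\xi'$ w.o.p.\ for all $\eps>0$. By Lemma \ref{tilt} and the Cauchy--Schwarz inequality, these relations survive tilts of bounded order. For bounded variables, $\approx$ also survives conditional expectations. Our estimates hold along arbitrary sequences of levels, vectors and matrices satisfying their hypotheses, and so are uniform in them.

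Put $h(p):=(p\gamma(p))'$.

\begin{lem}\label{profile}
Fix $\delta>0$. For $p=N/n\ge\delta$,
\[
r_N^2\approx\tr S_N\approx\gamma(p),\qquad |b_{n+1-N}|^2\approx\frac{\Tr S_N^2}{\Tr S_N}\approx h(p).
\]
In particular $0\le h\le C$, and $\tr S_N^2-(\tr S_N)^2\approx p\gamma(p)\gamma'(p)\ge c$.
\end{lem}

\begin{proof}
We may assume that $p$ converges. Put $j=n-N$, and realize $\operatorname{span}(u_1,\dots,u_j)$ as the span of $j$ independent Gaussian vectors. By \eqref{trace}, resampling one of them changes $\Tr S_N$ by at most $2\|S\|$, so McDiarmid's inequality gives $\tr S_N\approx\E\tr S_N$. Given $S_N$, the vector $u=u_{j+1}$ is uniform on a sphere, so $r_N^2=\lan u,S_Nu\ran\approx\tr S_N$.

Thus $r_N^2\approx\E r_N^2$, and tilting by $\Theta=t_{11}^2\cdots t_{jj}^2$ changes its mean by $o(1)$. Now $\Theta$ is a principal minor of $U^*SU$, so $\E\Theta=e_j/\binom nj$, where $e_j$ is the elementary symmetric function of the eigenvalues $a_i$ of $S$. Therefore
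\[
\E r_N^2=\frac{j+1}{n-j}\,\frac{e_{j+1}}{e_j}+o(1).
\]
For $y>0$, the sequence $(e_ly^l)_l$ is proportional to the law of a sum of independent Bernoulli variables with parameters $ya_i/(1+ya_i)$. It is log-concave, with mode $n(1-\int(1+ya)^{-1}\ud\mu)+o(n)$. If $\lim p<1$, taking $y$ on each side of the limiting solution $\tau$ of \eqref{gamma} shows that $e_{j+1}/e_j\to1/\tau$. This gives the first claim. If $p\to1$, use $|\Tr S-\Tr S_N|\le j\|S\|$ instead.

Next,
\[
\Tr S_N-\Tr S_{N-1}=|b_{j+1}|^2=\frac{\lan u,S_N^2u\ran}{\lan u,S_Nu\ran}\approx\frac{\Tr S_N^2}{\Tr S_N}.
\]
W.o.p., the last ratio changes by $O(1/n)$ when $N$ decreases by one. Average over $\eps n$ consecutive values of $N$, use $n^{-1}\Tr S_N\approx p\gamma(p)$, and let $\eps\to0$.
\end{proof}

The next two lemmas do not use the limit $\mu$. In their proofs, $G$ is an $n\times m$ standard complex Gaussian matrix. For deterministic $B$ and $b$ of bounded norm, entrywise estimates give
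\begin{equation}\label{gauss}
\|G^*BG-(\Tr B)I\|\prec m\sqrt n,\qquad |G^*b|^2\prec m.
\end{equation}

\begin{lem}\label{row}
Assume only that $\|S\|\le C$ and $\tr S\ge c$. Let $m=n+1-\pi_1$. Under $P_\pi$, we have $\lan b,b_1\ran\approx0$ for every deterministic bounded $b$. Moreover, $b_1$ can be coupled with the vectors $b_j^0$ of the natural arrangement so that $|b_1|^2\approx\frac1m\sum_{j\le m}|b^0_j|^2$.
\end{lem}

\begin{proof}
By Proposition \ref{struct}(a) in dimension $n-1$, the law of $u_1$ depends only on $\pi_1$. So we may list the other levels in decreasing order. Let $E=\operatorname{span}(u_1,\dots,u_m)$ and let $S_E$ be the compression of $S$ to $E$. The density of $P_\pi$ is then $\det(S_E)\lan u_1,Su_1\ran^{-m}$. For fixed $E$, this is the probability density, on the unit sphere of $E$, of the direction of a Gaussian vector with covariance $S_E^{-1}$. Hence $E$ is uniformly distributed, and given $E$, the vector $\eta=S^{1/2}u_1/t_{11}$ is uniform on the unit sphere of $S^{1/2}E$. We have $b_1=S^{1/2}\eta$, and by \eqref{trace} the mean of $|b_1|^2$ given $E$ is $\frac1m\sum_{j\le m}|b_j^0|^2$, for a Haar matrix whose first $m$ columns span $E$.

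If $m\ge n^{1/4}$, both claims follow from concentration on the sphere. Otherwise, take for $E$ the range of $G$ and write $\eta=S^{1/2}Gy$. By \eqref{gauss}, uniformly over unit vectors $\eta\in S^{1/2}E$, we have $|y|^2\Tr S\approx1$, $\lan\eta,S\eta\ran\approx\Tr S^2/\Tr S$ and $\lan b,SGy\ran\prec\sqrt{m/n}$.
\end{proof}

\begin{lem}\label{window}
Assume only that $\|S\|\le C$ and $\tr S^2-(\tr S)^2\ge c$. Under the Haar measure, for every deterministic bounded $b$,
\[
\E\big[\me^{\ii\sqrt n\Re\lan b,u_1\ran}\mid r\big]\approx\me^{-|b|^2/4}.
\]
\end{lem}

\begin{proof}
Let $m=\lfloor n^{1/10}\rfloor$ and $E=\operatorname{span}(u_1,\dots,u_m)$. Let $f_1,\dots,f_m$ be an orthonormal eigenbasis of $S_E$, chosen as a function of $E$. For independent uniform phases $\phi_l$, let $\Omega$ multiply $f_l$ by $\me^{\ii\phi_l}$ and fix $E^\perp$. The map $U\mapsto\Omega U$ preserves the Haar measure, since $u_1,\dots,u_m$ is a Haar basis of $E$ given $E$. It preserves the leading minors of $U^*SU$ of order at most $m$, because $\Omega$ commutes with $S_E$. It preserves the others because it does not change the corresponding spans. So it preserves $r$, and averaging over the phases gives
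\[
\E\big[\me^{\ii\sqrt n\Re\lan b,u_1\ran}\mid r\big]=\E\Big[\prod_lJ_0(|c_l|)\Bigm| r\Big],\qquad c_l:=\sqrt n\lan b,f_l\ran\lan f_l,u_1\ran,
\]
where $J_0(x)=1-x^2/4+O(x^4)$ is the Bessel function. It is enough to show, for $|b|=1$, that $\max|c_l|\approx0$ and $\sum|c_l|^2\approx1$. Put $\omega_l=\frac nm|\lan b,f_l\ran|^2$. Since $E$ is uniform, $\sum\omega_l\approx1$. We claim that
\begin{equation}\label{deloc}
\max_l\omega_l\prec m^{-1/2}.
\end{equation}
Given $E$, the numbers $|\lan f_l,u_1\ran|^2$ are independent exponential variables divided by their sum. So \eqref{deloc} and Bernstein's inequality give both statements.

To prove \eqref{deloc}, take for $E$ the range of $G$, and put
\[
B=S-(\tr S)I,\qquad B_0=(I-bb^*)B(I-bb^*),\qquad H=G^*B_0G,\qquad \xi=G^*b.
\]
Then $\xi$ is a standard Gaussian vector independent of $H$. We first show that w.o.p.
\begin{equation}\label{wegner}
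\text{no interval of length $2m^4$ contains more than $\sqrt m$ eigenvalues of $H$.}
\end{equation}
We use a minor argument in the spirit of \cite{ESY}. Suppose that such an interval exists. Let $y$ be a unit eigenvector with eigenvalue $x$ in it, and choose $i$ with $|y_i|\ge m^{-1/2}$. Let $H'$ be $H$ without its $i$-th row and column, and let $\chi$ and $y'$ be the $i$-th column of $H$ and the vector $y$ without their $i$-th entry. Then $(H'-x)y'=-y_i\chi$. By interlacing, $H'$ has $d=\lfloor\sqrt m\rfloor$ consecutive eigenvalues in the interval. The projection of $\chi$ on their eigenvectors thus has norm at most $2m^{9/2}\le2n^{0.45}$. On the other hand, let $G'$ be $G$ without its $i$-th column. Given $G'$, the vector $\chi$ is centered Gaussian with covariance $G'^*B_0^2G'$. W.o.p.\ this covariance is at least $cnI$, by \eqref{gauss} and $\Tr B_0^2\ge cn$. For given $i$ and $d$ given eigenvectors of $H'$, so small a projection then has probability at most $(Cn^{-0.1})^d$. A union bound proves \eqref{wegner}.

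Now write $f_l=Gy$, so that $G^*BGy=xG^*Gy$ for some real $x$. By \eqref{gauss}, uniformly in $l$, we have $n|y|^2\approx1$, $x\prec m/\sqrt n$ and $\|G^*BG-H\|\prec m$. Hence $|(H-nx)y|\prec m^2|y|$. Let $\mathcal F$ be the spectral subspace of $H$ for $[nx-m^4,nx+m^4]$. The component of $y$ orthogonal to $\mathcal F$ has norm $\prec m^{-2}|y|$. All coordinates of $\xi$ in an eigenbasis of $H$ are $\prec1$, and $\dim\mathcal F\le\sqrt m$ by \eqref{wegner}. Therefore $\lan b,f_l\ran=\lan\xi,y\ran\prec m^{1/4}|y|$, which is \eqref{deloc}.
\end{proof}

For $N<N'$, let $\bar h_{N,N'}$ be the mean of $h$ over $[N/n,N'/n]$, and put
\[
v_{N,N'}=v_{N',N}:=\frac n{N'}\big(\bar h_{N,N'}-r_N^2\big)_+ .
\]

\begin{propo}\label{key}
Fix $k,\delta,R$. Let $N_1,\dots,N_k$ be distinct levels, at most one of which is below $\delta n$. Then
\begin{equation}\label{keyeq}
\sup_{|\zeta|\le R}\Big|\int\me^{\ii\sqrt n\Re\sum_{i<j}\zeta_{ij}t_{ij}}\,\ud K^S_{N_1,\dots,N_k}-\me^{-\frac14\sum_{i<j}|\zeta_{ij}|^2v_{N_i,N_j}}\Big|\approx0.
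\end{equation}
\end{propo}

\begin{proof}
We argue by induction on $k$, the case $k=1$ being empty, and prove at the same time that $t_{ij}\prec n^{-1/2}$ for the off-diagonal entries of the block. Both terms in \eqref{keyeq} are $C\sqrt n$-Lipschitz in $\zeta$. Using a net, it suffices to treat a deterministic bounded $\zeta$.

Suppose that $N_1<\dots<N_k=:N$. Use the arrangement that lists $n,\dots,N+1$, then $N_1,\dots,N_k$, then the other levels in decreasing order. The operator $S_N$ obeys Lemma \ref{profile}. We condition on the first $n-N$ columns and renumber the positions, so that $S_N$ takes the place of $S$ and our block occupies the positions $1,\dots,k$. Given also $u_1,\dots,u_{k-1}$, the remaining columns follow the Haar measure with a tilt of order $k-1$. Hence $t_{ik}=\lan b_i,u_k\ran\prec n^{-1/2}$, and the other entries obey this bound by induction.

By Lemma \ref{profile}, $r_{N_i}+r_{N_j}\ge c$ w.o.p. So an exchange inside the block, as in Proposition \ref{struct}(b), has $\|Q-I\|\prec n^{-1/2}$. It permutes the off-diagonal entries and conjugates one of them, up to errors $\prec n^{-1}$. This reduces both claims to the increasing order considered here.

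An exchange also permutes the entries $\lan b_i,b_j\ran$ of $TT^*$, up to errors $\prec n^{-1/2}$. Let $i,j<k$ be distinct. Bring $N_i$ to the first position. By Lemma \ref{row}, $|b_i|^2$ is close to the average of the natural $|b^0|^2$ over the levels from $N_i$ to $N$. By Lemma \ref{profile}, this average is $\approx\bar h_{N_i,N}$. Indeed, for small $\delta'$ the levels below $\delta'n$ contribute only $O(\delta'/\delta)$. Next bring $N_i,N_j$ to the first two positions and condition on $u_1$. Lemma \ref{row} in dimension $N-1$, after a tilt of order one, shows that the two vectors are nearly orthogonal. Thus
\begin{equation}\label{gram}
\lan b_i,b_j\ran\approx\delta_{ij}\,\bar h_{N_i,N}\qquad(i,j<k).
\end{equation}

Finally, $\sum_{i<k}\zeta_{ik}t_{ik}=\lan b,u_k\ran$, where $b$ is the projection of $\sum_{i<k}\bar\zeta_{ik}b_i$ on the orthogonal complement of $u_1,\dots,u_{k-1}$. By \eqref{gram} and the smallness of the $t_{ij}$,
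\[
\frac n{N-k+1}|b|^2\approx\sum_{i<k}|\zeta_{ik}|^2v_{N_i,N}.
\]
The Schur complement on that subspace is obtained from $S_N$ by $k-1$ bounded rank one changes. By Lemma \ref{profile}, it satisfies the hypothesis of Lemma \ref{window} w.o.p. A tilt does not change conditional laws given $r$, and it preserves $\approx$. Therefore
\[
\E\big[\me^{\ii\sqrt n\Re\sum_{i<k}\zeta_{ik}t_{ik}}\bigm|S_N,u_1,\dots,u_{k-1},r\big]\approx\me^{-\frac14\sum_{i<k}|\zeta_{ik}|^2v_{N_i,N}}.
\]
The first $k-1$ columns of the block are determined by the conditioning, and the right-hand side depends only on $r$. Multiply by the exponential factor of these columns, take the expectation given $r$, and use the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\delta,R$. For deterministic $S$, use Lemma \ref{profile}, Propositions \ref{struct}(c) and \ref{key}, and a union bound. With probability tending to one,
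\begin{equation}\label{radial}
r_N^2=\gamma(N/n)+o(1)\ \text{ for all }N\ge\delta n,\qquad r_N^2\le\gamma(\delta)+o(1)\ \text{ for all }N<\delta n,
\end{equation}
and the left-hand side of \eqref{keyeq} is $o(1)$ for all allowed tuples at once. By conditioning, the same holds for $S=X^*X$. The left-hand side of \eqref{keyeq} is bounded and $v$ depends only on $r$, so we may replace $K^S$ by $K$.

By \eqref{radial}, the level $N_i$ of $\lam_i$ satisfies $N_i/n\to p_i:=F(x_i)$ in probability, and at most one $p_i$ vanishes. For $p_i\le p_j$,
\[
v_{N_i,N_j}\to\frac1{p_j}\Big(\frac{p_j\gamma(p_j)-p_i\gamma(p_i)}{p_j-p_i}-x_i\Big)=\sigma^2(x_i,x_j),
\]
where the quotient means $h(p_j)$ if $p_i=p_j$. The equality holds because either $x_i=\gamma(p_i)$ or $p_i=0$. Proposition \ref{link}(a) now gives the convergence. The phases of the rows do not matter, thanks to the supremum in \eqref{keyeq}.

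For the last claim, let $\tilde z_i$ be the projection of $z_i$ on the disk $|z|^2\le x_+$. By \eqref{radial} and Proposition \ref{link}(b), with probability tending to one there are $k$ eigenvalues within $o(1)$ of $\tilde z_i$, and all eigenvalues are within $o(1)$ of the disk. So $|\lam_i-z_i|\le|\tilde z_i-z_i|+o(1)$, which forces $|\lam_i|^2\to x_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inner}]
We follow the computation of \cite{BZ}, with $O$ and $o$ taken in probability. The eigenvector $y_j$ of the Schur block with $y_j(j)=1$ satisfies $(\lam_j-\lam_i)y_j(i)=t_{ij}+\sum_{i<l<j}t_{il}y_j(l)$. By descending induction on $i<j$, we get $y_j(i)=o(1)$ and $(\lam_j-\lam_i)y_j(i)=t_{ij}+o(n^{-1/2})$. For $l<i<j$, the bound $|\lam_j-\lam_i|\le|\lam_j-\lam_l|+|\lam_i-\lam_l|$ gives $(\lam_j-\lam_i)\overline{y_i(l)}y_j(l)=o(n^{-1/2})$. Hence $(\lam_j-\lam_i)\lan\bv_i,\bv_j\ran=t_{ij}+o(n^{-1/2})$.
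\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:convex}
We now assume \eqref{convex} and \eqref{law}. The density $\rho$ of $X$ is $\alpha n$-strongly log-concave \cite[Appendix]{BZ}. By (T1) and a net argument, $\|X\|\le C$ w.o.p. By (T5), the empirical spectral measure of $X^*X$ converges to an atomless compactly supported $\mu$. So Theorem \ref{general} applies.

The density of $K_{N,N'}$ is rotation invariant, and $\alpha n$-strongly log-concave by (T1). It is therefore $\me^{-\alpha n|t|^2/2}$ times a non increasing function of $|t|$. This gives $K_{N,N'}(n|t|^2\ge\delta)\le\me^{-\alpha\delta/2}$, and proves (iii).

It remains to study the neighborhood of the origin. Let $A_L$ be the last $L\times L$ block of the matrix obtained by triangularizing the first $n-L$ columns of $X$ by a unitary matrix acting on the left, with a uniform choice of the remaining rows. That block triangular matrix has density $\propto\rho\prod_{j\le n-L}t_{jj}^{2(n-j)+1}$. We identify $t_{jj}$ with $r_{n+1-j}$ and $A_L^*A_L$ with $S_L$, so that $r_L$ is the norm of the first column of $A_L$. The law of $A_L$ is bi-invariant, hence centered with scalar covariance, and it is $\alpha n$-strongly log-concave by (T1). Thus
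\[
\gamma_L:=\E r_L^2=\E\tr S_L\le\frac{2L}{\alpha n}.
\]
This sequence is non decreasing by Proposition \ref{struct}(c). By \eqref{radial} and (T2), $\gamma_{\lfloor pn\rfloor}\to\gamma(p)$. In particular $\gamma(p)\le2p/\alpha$ and $x_-=0$.

\begin{lem}\label{blocks}
Here ``w.o.p.''\ and $\approx$ refer to $L\to\infty$, uniformly in $n\ge L$.
\begin{itemize}
\item[(a)] $r_L^2/\gamma_L\approx1$ and $\tr S_L/\gamma_L\approx1$.
\item[(b)] $c(L/L')^c\le\gamma_L/\gamma_{L'}\le C(L/L')^C$ for all $1\le L'\le L\le n$.
\item[(c)] Let $L\to\infty$ with $L\le n/4$. Then $\|S_L\|\le C\gamma_L$ w.o.p. Along a subsequence, the empirical spectral measure of $S_L/\gamma_L$ converges in probability to a deterministic non degenerate $\nu$. Moreover $\gamma_{\lfloor pL\rfloor}/\gamma_L\to\gamma^\nu(p)$ for $p\in(0,1]$, and $\gamma^\nu(0)=0$.
\item[(d)] Let $w_L:=\max\{\int|t|^2\ud K_{N,N'}:N<N',\ L/2<N'\le L\}$. Then $\|w_L\|_q\le C_q\gamma_L/L$ for all $q<\infty$ and $2\le L\le n$.
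\end{itemize}
\end{lem}

\begin{proof}
Part (a) is (T3) for $A_L$ and for its first column. Let $G_L$ be a Ginibre matrix with the covariance of $A_L$. By (T4), for every Borel set $\mathcal E$,
\begin{equation}\label{compare}
\p(A_L\in\mathcal E,\ \tr S_L\le4\gamma_L)\le C^{L^2}\p(G_L\in\mathcal E).
\end{equation}
Let $L/4\le L'\le L$. For $G_L$, the variable $L\Tr S_{L'}/\gamma_L$ has the Gamma law with parameter $L'^2$, so it is below $\eps L'^2$ with probability at most $(\me\eps)^{L'^2}$. For small $\eps$, \eqref{compare} and Markov's inequality show that $\tr S_{L'}\ge\eps\gamma_L/4$ with probability at least $1/2$. Hence $\gamma_{L'}\ge c\gamma_L$, which gives the upper bound in (b).

Let $L\le n/4$. The operator $S_L^{-1}$ is the compression of $S_{4L}^{-1}$ to a uniform subspace of dimension $L$. At least $2L$ eigenvalues of $S_{4L}$ are at most $2\tr S_{4L}$. The compression of a projection of rank $2L$ to this subspace is w.o.p.\ at least $cI$, by the usual bounds on the extreme singular values of $2L\times L$ and $4L\times L$ Gaussian matrices. So $\|S_L\|\le C\tr S_{4L}\le C\gamma_L$ w.o.p. Together with \eqref{compare} and (T5), this gives a compact set $\mathcal K$ of atomless measures on $[0,C]$ with the following property: each neighborhood of $\mathcal K$ contains w.o.p.\ the empirical spectral measure of $S_L/\gamma_L$.

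Take a subsequence along which this measure converges in law to a random $\nu\in\mathcal K$, and $\gamma_{\lfloor pL\rfloor}/\gamma_L$ converges for rational $p$. By Lemma \ref{profile} and (a), the latter limit equals $\gamma^\nu(p)$ almost surely. By \eqref{gamma}, $\gamma^\nu$ determines the Stieltjes transform of $\nu$, so $\nu$ is deterministic. Since $\gamma^\nu(1/2)<\gamma^\nu(1)=1$ along every such subsequence, there are $c,L_0$ such that $\gamma_{\lfloor L/2\rfloor}\le(1-c)\gamma_L$ for $L_0\le L\le n/4$. With monotonicity, this yields the lower bound in (b), and then $\gamma^\nu(0)=0$.

For (d), if $L>n/4$, then $w_L\le2/(\alpha n)$ and $\gamma_L\ge c$. Otherwise, \eqref{tower} gives $w_L\le\E[\Tr S_L\mid r]$, so $\|w_L\|_q\le C_qL\gamma_L$ by (T2). It thus suffices to show that $w_L\le C\gamma_L/L$ w.o.p. Apply Proposition \ref{key} to $S_L/\gamma_L$, with $\delta=1/2$ and $\zeta=1$. It holds uniformly near $\mathcal K$ by compactness, and $v\le C$. By \eqref{tower}, w.o.p.\ all the pairs in the definition of $w_L$ satisfy
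\[
\int\cos\big(\sqrt{L/\gamma_L}\,\Re t\big)\,\ud K_{N,N'}\ge c.
\]
A symmetric log-concave real variable $Z$ has a unimodal density bounded by $C/\|Z\|_2$, so $|\E\cos Z|\le C/\|Z\|_2$. This gives the required bound.
\end{proof}

Put $\theta:=\E\Tr V'(X^*X)$, where $V'(s^2)=g'(s)/2s$ and $g'$ is the right derivative. By \eqref{convex}, $\theta\ge\alpha n/2$.

\begin{lem}\label{origin}
Fix $L$. The conditional law of $\sqrt\theta A_L$ given $r_{L+1},\dots,r_n$ converges in total variation, in probability, to that of an $L\times L$ standard complex Gaussian matrix. If $g'(0)>0$, then $\theta/n\to\infty$.
\end{lem}

\begin{proof}
Let $s_j$ be the singular values of $X$ and $f(s)=V'(s^2)$. Integration by parts along dilations gives $\E\sum s_j^2f(s_j)=n$. Since the one-point density of the $s_j$ is $O(s)$ at $0$, it follows that $\theta<\infty$.

In \eqref{gamma}, the bound $\gamma(p)\le2p/\alpha$ gives $p\ge c\tau^{-1/2}$ for $\tau\ge1$. Hence $\pi\int a^{-1/2}\ud\mu=\int_0^\infty p\,\tau^{-1/2}\ud\tau=\infty$. As $f(s)\ge g'(0)/2s$, Fatou's lemma gives the last claim.

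Let $\kappa$ be the last $L\times L$ corner of $nV'(X^*X)$, so that $\kappa\ge0$ and $\E\kappa=\theta I$. Let $\psi$ be the conditional density of $A=A_L$ given $y=(r_{L+1},\dots,r_n)$. The last $L$ rows of the block triangular matrix are $(0,A)$, so differentiating its density gives, in the weak sense,
\begin{equation}\label{stein}
\partial\psi/\partial\bar A=-\psi\,A\,\E[\kappa\mid A,y].
\end{equation}

We first bound the number of small singular values. For $L=1$, \eqref{stein} shows that the density of $r_1^2$ is non increasing, with value $\E\kappa=\theta$ at $0$. Also $r_1^{-2}=\lan u_n,S^{-1}u_n\ran$, which is at least $1/(2n\min s_j^2)$ with conditional probability at least $1/2$ given $S$. Hence $\p(\min s_j\le s)\le4n\theta s^2$. By (T6), $\p(\min s_j>s)\le\exp(-\E\#\{j:s_j\le s\})$. So
\begin{equation}\label{count}
\E\#\{j:s_j\le s\}\le8n\theta s^2\qquad\text{if }8n\theta s^2\le1.
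\end{equation}

Next we show that
\begin{equation}\label{kappa}
\E\|\kappa-\theta I\|=o(\theta).
\end{equation}
Fix $\eps>0$, and split $f=f_1+f_2$ with $f_1=f\mathbf 1_{f\le\eps\theta}$. Split $\kappa=\kappa_1+\kappa_2$ accordingly. The singular vectors are Haar distributed and independent of the $s_j$. By the second moments of a Haar matrix and (T6),
\[
\E\|\kappa_1-\E\kappa_1\|^2\le C_L\E\sum f_1(s_j)^2\le C_L\eps\theta^2.
\]
Since $\E\|\kappa_2\|\le L\,\E\sum f_2(s_j)$, it suffices to prove that $\E\sum f_2(s_j)=o(\theta)$. The $s_j>R$ contribute at most $n/R^2\le2\theta/(\alpha R^2)$, which is a small fraction of $\theta$ for large $R$. If $s\le R$ and $f(s)>\eps\theta$, then $s\le g'(R)/(\eps\alpha n)$. So $g'(s)\le\beta_n$ for a sequence $\beta_n\to g'(0)$, and $s\le s_*:=\beta_n/(2\eps\theta)$. We have $\beta_n^2n/\theta\to0$, because either $\beta_n\to0$ or $\theta/n\to\infty$. Thus $n\theta s_*^2\to0$. By \eqref{count}, these $s_j$ contribute at most
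\[
\frac{\beta_n}2\,\E\sum_{s_j\le s_*}\frac1{s_j}\le8\beta_nn\theta s_*=\frac{4\beta_n^2n}\eps=o(\theta).
\]
This proves \eqref{kappa}.

Integrating \eqref{stein} against $\bar A$ gives $\E\Tr A\kappa A^*=L^2$. By \eqref{kappa}, $B=\sqrt\theta A$ is therefore tight. Let $\tilde\psi$ be the conditional density of $B$ multiplied by $\me^{\Tr B^*B}$. By \eqref{stein} and \eqref{kappa}, the expected $L^1$ norm of $\nabla\tilde\psi$ on any fixed ball tends to $0$. By the Poincar\'e inequality, $\tilde\psi$ is close in $L^1$ to a constant on that ball. Together with tightness, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
It suffices to show that every subsequence has a further subsequence along which, for some constants $c_n>0$, the variables $Y/c_n$ are uniformly integrable and converge in law to the exponential law of mean one. Put $\varrho=\max(|z|,|z'|)$. If $\varrho$ stays away from $0$, this follows from Theorem \ref{general} and (iii), and we also get the first part of (ii).

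Assume now that $\varrho\to0$. Let $M\ge2$ be the smallest integer with $\gamma_M\ge4\varrho^2$. Then $M=o(n)$, and we may assume that $M$ is constant or tends to infinity. Let $\Lambda$ be the larger of the levels of $\lam$ and $\lam'$. Comparing with the eigenvalues of levels $1$ and $2$, we see that $|\lam|,|\lam'|\le2\varrho+\max(r_1,r_2)$. By Lemma \ref{blocks}(b), there is $C_0$ such that $2\varrho\le\sqrt{\gamma_N}/4$ for $N\ge C_0M$. For such $N$, the event $\Lambda=N$ implies that $r_N\le\sqrt{\gamma_N}/2$ or $\max(r_1,r_2)\ge\sqrt{\gamma_N}/4$. By Lemma \ref{blocks}(a),(b) and (T2), for every $D$,
\begin{equation}\label{high}
\p(\Lambda\ge L)\le C_DL^{-D}\qquad(L\ge C_0M).
\end{equation}

\emph{Convergence when $M$ is constant.} By \eqref{high}, $\Lambda$ is tight. Let $N,N'\le L$ with $L$ fixed. By Proposition \ref{struct}(b), the variables $r_1,\dots,r_L$ and the entry $t$ governed by $K_{N,N'}$ are obtained from $A_L$ by a QR decomposition followed by exchanges. If $A_L$ is Gaussian, then $t$ is Gaussian and independent of $r_1,\dots,r_L$. So Lemma \ref{origin} shows that the law of $\sqrt\theta\,t$ under $K_{N,N'}$ converges in probability to the standard complex Gaussian law. By Proposition \ref{link}(a), $\theta Y/n$ converges to the exponential law. Moreover $\theta\gamma_M\to M$, by Lemma \ref{origin} and (T2). We take $c_n=n/\theta\sim n\gamma_M/M$.

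\emph{Convergence when $M\to\infty$.} Pass to a subsequence as in Lemma \ref{blocks}(c), with $L=M$. Then $\gamma_{M-1}/\gamma_M\to1$, so $\varrho^2/\gamma_M\to1/4$. We may assume that $|z|^2/\gamma_M\to x$ and $|z'|^2/\gamma_M\to x'$, with $\max(x,x')=1/4$. By Lemma \ref{blocks}(a),(c) and Proposition \ref{struct}(c), the analogue of \eqref{radial} holds for $r_N^2/\gamma_M$, $N\le M$, with the function $\gamma^\nu$. Also, with probability tending to one, $r_N^2\ge\gamma_M/2$ for all $N>M$. By Proposition \ref{link}(b), $\lam-z$ and $\lam'-z'$ are $o(\sqrt{\gamma_M})$ in probability. So the levels of $\lam,\lam'$, divided by $M$, converge to $(\gamma^\nu)^{-1}(x)$ and $(\gamma^\nu)^{-1}(x')$. We apply Proposition \ref{key} to $S_M/\gamma_M$ and use \eqref{tower}, exactly as in the proof of Theorem \ref{general}. This gives the convergence, with $c_n=\sigma^2(x,x')\,n\gamma_M/M$ and $\sigma$ computed from $\nu$.

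In this case we also have, for small $\eps_0>0$,
\begin{equation}\label{low}
\p(\Lambda<\eps_0M)\le C/M.
\end{equation}
Indeed, w.o.p.\ in $M$, at least $cM$ eigenvalues have their modulus in $(0.9\varrho,1.1\varrho)$, and all levels below $\eps_0M$ have $r_N<\varrho/2$. By Proposition \ref{link}(b), outside an event of probability $C/M$, two eigenvalues lie within $\varrho/2$ of the point among $z,z'$ that has modulus $\varrho$. Then $\lam$ or $\lam'$ has modulus at least $\varrho/2$, which proves \eqref{low}. When $M$ is constant, \eqref{low} is trivial for $\eps_0<1/M$.

\emph{Uniform integrability.} Let $w$ be the conditional mean of $Y/n$ given the spectrum and the levels. By (T2), the conditional second moment of $Y/n$ is at most $Cw^2$. It is thus enough to show that $Mw/\gamma_M$ is uniformly integrable. Let $L$ run over the numbers $\min(2^j,n)$, $j\ge1$. We have $w\le w_L$ if $L/2<\Lambda\le L$. By Lemma \ref{blocks}(b),(d) and \eqref{high},
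\[
\E[w^2;\Lambda\ge\eps_0M]\le\sum_{L\ge\eps_0M}\|w_L\|_4^2\,\p(\Lambda>L/2)^{1/2}\le C(\gamma_M/M)^2.
\]
The event $\Lambda<\eps_0M$ is empty if $M$ is constant. If $M\to\infty$, take the exponent $c$ in Lemma \ref{blocks}(b) smaller than $1$, and $q>1/c$. By \eqref{low} and H\"older's inequality,
\[
\E[w;\Lambda<\eps_0M]\le CM^{-1+1/q}\sum_{L\le M}\|w_L\|_q\le C_q\gamma_MM^{-1+1/q-c}=o(\gamma_M/M).
\]
This proves (i). For $z=z'=0$ we have $M=2$, so $\E Y\sim n/\theta$, which completes (ii).
\end{proof}

\section{Appendix}

\subsection{The Schur and QR decompositions}

\begin{proof}[Proof of Proposition \ref{struct}]
Suppose first that $S=X^*X$, where $X$ has a continuous bi-invariant density $\rho$ with compact support in the invertible matrices. By the Jacobian of the QR decomposition, $T$ has under the average of $P_\pi$ the density
\begin{equation}\label{QR}
C_n\,\rho(T)\prod_jt_{jj}^{2\pi_j-1},
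\end{equation}
where $C_n$ does not depend on $\pi$. For square matrices $D_1,\dots,D_m$ whose sizes add up to $n$, let $\Phi(D_1,\dots,D_m)$ be the integral of $\rho$ over the block upper triangular matrices with these diagonal blocks. It depends only on the singular values of each $D_i$. The matrices
\[
\begin{pmatrix}D&B\\0&D'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}D'^*&B^*\\0&D^*\end{pmatrix}
\]
have the same singular values. Merging two adjacent blocks and integrating over $B$, we see that $\Phi$ is symmetric in its arguments. The joint density of $r$ and of a block is $C_n\prod_Nr_N^{2N-1}$ times the value of $\Phi$ at this block and the other $r_N$. This proves (a).

For (b), let $x,x'$ be the two diagonal entries and $t=t_{i,i+1}$. The corresponding block of $JTJ$ is $B=\left(\begin{smallmatrix}x'&0\\t&x\end{smallmatrix}\right)$. Its polar decomposition is $B=W|B|$, with
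\[
W=\frac1{\sqrt{(x+x')^2+|t|^2}}\begin{pmatrix}x+x'&-\bar t\\t&x+x'\end{pmatrix}.
\]
So $W^*BW^*=B^*$, and we take $Q=W^*$. The map $T\mapsto QJTJQ$ exchanges $x$ and $x'$ and conjugates $t$. On the other entries it acts by a unitary map that depends only on $x,x',t$. It therefore preserves the Lebesgue measure and $\rho$, and (b) follows from \eqref{QR}.

The measures $P_\pi$ depend continuously on $S$, and the map in (b) is continuous. Letting the singular values of $X$ concentrate, we obtain (a) and (b) for deterministic $S$.

For (c), apply (a) to the natural arrangement with $N$ and $N'$ exchanged. This gives
\[
\p(r_{N'}>x\ge r_N)=\E\big[(r_N/r_{N'})^{2(N'-N)};\,r_N>x\ge r_{N'}\big]\ge\p(r_N>x\ge r_{N'}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
List the eigenvalues in a uniformly random order. If $X$ has a density $\rho$, the Schur form has density $\propto|\Delta|^2\rho$ on upper triangular matrices, where $\Delta$ is the Vandermonde determinant of the diagonal \cite[Appendix]{BZ}. Write the Schur form as $DT$, where $D$ is a diagonal matrix of phases $\me^{\ii\phi_j}$ and $T$ has a positive diagonal. With $\ud D$ the uniform law, \eqref{QR} shows that the law of $(D,T)$ is the image of the average over $S$ of
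\begin{equation}\label{schur}
\frac1{n!}\,|\Delta|^2\prod_jt_{jj}^{-2(n-j)}\,\ud D\,\ud U.
\end{equation}
The law of the Schur form depends continuously on a matrix with simple spectrum. So this description extends to every invertible bi-invariant $X$.

We have $\int|\Delta|^2\ud D=\sum_\pi\prod_jt_{jj}^{2(\pi_j-1)}$. Given the Schur form, choose the levels $\pi$ with probability proportional to $\prod_jt_{jj}^{2(\pi_j-1)}$. By \eqref{schur}, $\pi$ is uniform, and given $\pi$ the matrix $T$ follows the average of $P_\pi$. Given $(\pi,T)$, the phases have a density $\propto|\Delta|^2$, which depends on $T$ only through its diagonal. The random order is independent of $X$ and of the levels of its eigenvalues. Conditioning on $\pi_1,\dots,\pi_k$ proves (a).

For (b), let $l\ne0$ be an integer and $i\ne j$. Expand $|\Delta|^2$ as a sum over pairs of permutations. The only pairs that contribute to $\int\me^{\ii l(\phi_i-\phi_j)}|\Delta|^2\ud D$ differ by the transposition of $i$ and $j$, so this integral is non positive. For a sum over $m$ given levels, it follows that $\E[|\sum\me^{\ii l\phi_j}|^2\mid r]\le m$. Each $\phi_j$ is uniform given $r$. Now choose a real trigonometric polynomial with positive mean that is at most the indicator of the arc. Its sum over the $m$ phases has mean $cm$ and variance at most $Cm$, and Chebyshev's inequality concludes.
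\end{proof}

\subsection{Tilts}

\begin{proof}[Proof of Lemma \ref{tilt}]
By Proposition \ref{struct}(a), we may use the natural arrangement. Then $\Theta=\prod_jt_{jj}^{2\ell_j}$ for a partition $k\ge\ell_1\ge\dots\ge\ell_n\ge0$. This is the diagonal coefficient of $U^*SU$ at a unit highest weight vector of the representation of $\mathrm{GL}_n$ indexed by $\ell$. By Schur's lemma, $\int\Theta\,\ud U=s_\ell(S)/s_\ell(I)$, where $s_\ell$ is the Schur polynomial. Likewise $\int\Theta^2\ud U=s_{2\ell}(S)/s_{2\ell}(I)$.

The representation $2\ell$ occurs in the tensor square of $\ell$, so $s_{2\ell}(S)\le s_\ell(S)^2$. With $x_{ij}=(\ell_i-\ell_j)/(j-i)$, Weyl's dimension formula gives
\[
\frac{s_\ell(I)^2}{s_{2\ell}(I)}=\prod_{i<j}\frac{(1+x_{ij})^2}{1+2x_{ij}}\le\exp\sum_{i<j}x_{ij}^2.
\]
Finally, $\sum_{i<j}x_{ij}^2\le k\sum_{d<n}d^{-2}\sum_i(\ell_i-\ell_{i+d})\le k^2(1+\log n)$.
\end{proof}

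\subsection{Log-concave measures and log-gases}
A density is \emph{$\beta$-strongly log-concave} if it is $\me^{-\beta|x|^2/2}$ times a log-concave function. In (T2)--(T4), $Z$ is a log-concave random vector in $\R^d$ and the constants are universal. For (T1) and (T2), see \cite{BGVV}.

\begin{itemize}
\item[(T1)] Strong log-concavity passes, with the same $\beta$, to marginals and to restrictions to affine subspaces. If $Z$ is centered and $\beta$-strongly log-concave, then $\E\me^{\lan y,Z\ran}\le\me^{|y|^2/2\beta}$.
\item[(T2)] (Borell.) $\p\big(|Z|\ge t(\E|Z|^2)^{1/2}\big)\le C\me^{-ct}$.
\item[(T3)] (Gu\'edon and Milman \cite{GM}.) If $Z$ is centered with identity covariance, then
\[
\p\big(\big||Z|-\sqrt d\big|\ge t\sqrt d\big)\le C\exp\big(-c\sqrt d\min(t,t^3)\big).
\]
\item[(T4)] (Klartag and Lehec \cite{KL}.) Under the same assumption, the density of $Z$ is at most $C^d$.
\item[(T5)] (\cite[Section 5.5]{HP}.) Let $V$ be continuous on $\R^+$ with at least linear growth. Under \eqref{law}, the empirical spectral measure of $X^*X$ satisfies a large deviation principle at speed $n^2$. The rate function is good, is infinite on measures with atoms, and has a unique minimizer, which has compact support.
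\item[(T6)] (\cite{HKPV}.) Under \eqref{law}, the squared singular values form an orthogonal polynomial ensemble, hence a determinantal process with a projection kernel. The number of points in a set has the law of a sum of independent Bernoulli variables, and $\operatorname{Var}\sum f(s_j)\le\E\sum f(s_j)^2$ for bounded $f$.
\end{itemize}

\end{document}
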